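\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\title[Fractional Primitive Equations]{A short proof of global well-posedness for the 2D primitive equations with subcritical horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\dd{\mathrm d}
\def\dxdz{\dd x\dd z}
\def\pa{\partial}
\def\Lh{\Lambda_h}
\def\HH{\mathsf H}
\def\I{\mathcal I}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the theorem of Lin and Tan that the two-dimensional primitive equations with horizontal dissipation of order $\alpha>1$ have unique global classical solutions for data of any size.

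The proof rests on one observation. By the maximum principle for the hydrostatic vorticity, the nonlinearity is a linear operator applied to $\pa_xu$, and the norm of this operator on $L^\infty$ is controlled by the initial data. Duhamel's formula then bounds $\|\pa_xu\|_{L^\infty}$ directly, after which the remaining energy estimates are linear. No frequency decomposition or commutator estimate is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In a fluid layer that is much wider than it is deep, such as the ocean or the atmosphere, the Navier--Stokes equations reduce to the primitive equations; see \cite{AG}. This paper concerns the two-dimensional system in which the only dissipation is horizontal and of fractional order:
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+w\pa_zu+\pa_xp+\nu\Lh^\alpha u=0,\\
&\pa_xu+\pa_zw=0,\\
&\pa_zp=0.
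\end{aligned}\right.
\end{equation}
The unknowns are the velocity $(u,w)$ and the pressure $p$ in the channel $\Omega\triangleq\T\times[0,1]$, where $\T=\R/\Z$. The viscosity $\nu$ is positive, and $\Lh\triangleq(-\pa_x^2)^{1/2}$. We prescribe $u|_{t=0}=u_0$ and
\begin{equation}\label{eq:bc}
w|_{z=0}=w|_{z=1}=0,
\end{equation}
so that
\begin{equation}\label{eq:w}
w=-\I\pa_xu,\qquad\text{where}\quad \I g(x,z)\triangleq\int_0^zg(x,\zeta)\,\dd\zeta.
\end{equation}
The horizontal velocity is sought in the space $\HH$ of functions in $L^2(\Omega)$ whose vertical mean vanishes for almost every $x$. The hydrostatic vorticity is $\omega\triangleq\pa_zu$.

Without dissipation, the derivative lost in \eqref{eq:w} makes the problem ill-posed in Sobolev spaces, as shown by Renardy \cite{Renardy} and by Han-Kwan and Nguyen \cite{HKN}. Smooth inviscid solutions may also blow up in finite time \cite{CINT,Wong}. With viscosity the situation is reversed, even in three dimensions. Cao and Titi \cite{CT} proved global well-posedness for the fully viscous system, and Cao, Li, and Titi \cite{CLT} showed that horizontal viscosity and diffusion are enough.

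Abdo, Lin, and Tan \cite{ALT} located the transition between these two behaviors at $\alpha=1$. They proved that \eqref{eq:main} is ill-posed for $\alpha<1$ and locally well-posed for $1<\alpha<2$, and that a solution continues past time $T$ if
\begin{equation}\label{eq:BKM}
\int_0^T\|\Lh^{\frac{3-\alpha}2}\omega(t)\|_{L^2}^2\,\dd t<\infty.
\end{equation}
They verified this condition for large data when $\alpha\geq6/5$. Tan and Ye \cite{TY} lowered the threshold to about $1.1108$.

The remaining exponents were settled by Lin and Tan \cite{LT}. Their proof is built on a trilinear estimate for the horizontal Sobolev energy, which they obtain from a symmetrization, Bony's decomposition, and a Kato--Ponce commutator estimate. Anisotropic interpolation and a time-weighted energy estimate convert it into a bound for $\pa_xu$ in $L^1(0,T;L^\infty)$. From there they control $\pa_z\omega$, and a further interpolation gives \eqref{eq:BKM}.

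Our purpose is to prove their result \cite[Theorem~1.1]{LT} by a much shorter route. It is stated there for $1<\alpha<3/2$; the argument below treats all $1<\alpha<2$ at once.

\begin{theorem}\label{thm:GWP}
Let $\nu>0$ and $1<\alpha<2$. For every $u_0$ with
\begin{equation}\label{eq:init}
u_0\in\HH,\quad \Lh^\alpha u_0\in L^2,\quad
\omega_0\triangleq\pa_zu_0\in L^\infty,\quad
\Lh^{\frac\alpha2}\omega_0\in L^2,\quad
\pa_z\omega_0\in L^2,
\end{equation}
there is exactly one global classical solution $u$ of \eqref{eq:main}--\eqref{eq:bc} starting from $u_0$ (see Definition~\ref{def:classical}). For each $T>0$, the map $u_0\mapsto u$ is continuous from the set of such data, with the $L^2$ topology, into $C([0,T];\HH)$. It is uniformly continuous on every set where the norms in \eqref{eq:init} are bounded.
\end{theorem}

To describe the idea, let $Pg\triangleq g-\int_0^1g\,\dd z$ be the orthogonal projection of $L^2(\Omega)$ onto $\HH$. It annihilates the pressure gradient, so \eqref{eq:main} and \eqref{eq:w} give
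\begin{equation}\label{eq:linear}
\pa_tu+\nu\Lh^\alpha u=-B(t)\pa_xu,\qquad
B(t)g\triangleq P\bigl(u(t)\,g-\omega(t)\,\I g\bigr).
\end{equation}
The coefficients $u$ and $\omega$ are bounded by $\|\omega_0\|_{L^\infty}$ for all time. Hence \eqref{eq:linear} can be read as a \emph{linear} equation, in which a dissipation of order $\alpha>1$ is perturbed by a first-order term with bounded coefficients. Neither $P$ nor $\I$ is a singular integral, so this reading is valid in $L^\infty$ as well as in $L^2$. One derivative of the fractional heat semigroup costs the integrable factor $t^{-1/\alpha}$, and we arrive at the following estimate.

\begin{theorem}\label{thm:Lip}
Let $\nu>0$ and $1<\alpha<2$. If $u$ is a classical solution on $[0,T]$ and $M\triangleq\|\omega_0\|_{L^\infty}$, then
\begin{equation}\label{eq:Lip}
\|\pa_xu(t)\|_{L^\infty}\leq C_\alpha M\Bigl((\nu t)^{-\frac1\alpha}+(M/\nu)^{\frac1{\alpha-1}}\Bigr),\qquad 0<t\leq T.
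\end{equation}
\end{theorem}

For positive times, \eqref{eq:Lip} bounds the vertical velocity $w$ as well. The norms in \eqref{eq:init} then satisfy a linear Gr\"onwall inequality, and Theorem~\ref{thm:GWP} follows. The only result about \eqref{eq:main} that we quote is the local existence theorem of \cite{ALT}, on which \cite{LT} also relies. We use neither the trilinear estimate of \cite{LT} nor the criterion \eqref{eq:BKM}. All computations are carried out on the classical solution itself, without approximation by smoother solutions.

Several ingredients come from earlier work. The maximum principle, the energy in Section~\ref{sec:apriori}, and uniqueness by an $L^2$ difference estimate appear in \cite{ALT}. The idea of relying on $\|\omega\|_{L^\infty}$ as much as possible is central to \cite{TY,LT}, and the control of $\pa_z\omega$ through $\|\pa_xu\|_{L^\infty}$ follows \cite[Proposition~4.3]{LT}. Combining a maximum principle with Duhamel's formula is a standard approach to subcritical fractal conservation laws, as in Droniou, Gallou\"et, and Vovelle \cite{DGV}. Perturbation series for the fractional Laplacian with a drift were developed by Bogdan and Jakubowski \cite{BJ}, and semigroup methods for the fully viscous primitive equations in \cite{HK,GGHHK}. What we add is that this approach applies to \eqref{eq:main} in the form \eqref{eq:linear}, although there is no smoothing in $z$.

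Section~\ref{sec:prelim} recalls the solution class and proves some elementary bounds. Theorem~\ref{thm:Lip} is proved in Section~\ref{sec:Lip}. In Section~\ref{sec:apriori} we derive the energy and stability estimates and deduce Theorem~\ref{thm:GWP}.

\subsection*{Notations}
Norms without a variable subscript are taken over $\Omega$, while $L^p_x$ and $H^s_x$ denote norms over $\T$ at fixed $z$. For $s>0$, the operator $\Lh^s$ multiplies the $n$th horizontal Fourier coefficient by $(2\pi|n|)^s$, and $\Lh^0$ is the identity. These operators commute with $P$, $\I$, and $\pa_z$, and $\|\pa_xf\|_{L^2}=\|\Lh f\|_{L^2}$. Throughout, $1<\alpha<2$, $M\triangleq\|\omega_0\|_{L^\infty}$, and $q\triangleq\pa_z\omega$. The value of $C$ may differ between occurrences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical solutions and local existence}
We use the solution class of \cite[Definition~2]{ALT} and \cite[Definition~2.1]{LT}.

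\begin{definition}[Classical solution]\label{def:classical}
A classical solution on $[0,T]$ with initial data $u_0$ is a function $u\in C([0,T];\HH)$ such that $u(0)=u_0$, the system \eqref{eq:main}--\eqref{eq:w} holds almost everywhere, and
\[
\begin{gathered}
\Lh^\alpha u,\ \omega,\ \Lh^{\frac\alpha2}\omega,\ q\in C([0,T];L^2),\qquad
\omega\in L^\infty(0,T;L^\infty),\\
\Lh^{\frac{3\alpha}2}u,\ \Lh^\alpha\omega,\ \Lh^{\frac\alpha2}q\in L^2(0,T;L^2).
\end{gathered}
\]
The solution is global if this holds for every $T>0$.
\end{definition}

\begin{theorem}[Local existence, Abdo--Lin--Tan]\label{thm:local}
Given $R>0$, there is $T_0=T_0(\alpha,\nu,R)>0$ with the following property. If $u_0$ satisfies \eqref{eq:init} and the norms listed there are at most $R$, then a classical solution with initial data $u_0$ exists on $[0,T_0]$.
\end{theorem}

This is the existence part of \cite[Theorems~4.7--4.8]{ALT}, in the form recalled in \cite[Section~2.2]{LT}.

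\subsection{Elementary inequalities}
Both $|\I g|$ and $|g-Pg|$ are at most $\int_0^1|g|\,\dd z$, and $|f|\leq\int_0^1|\pa_zf|\,\dd z$ when $f\in\HH$. Thus, for $1\leq r\leq\infty$,
\begin{equation}\label{eq:vertical}
\|\I g\|_{L^r}\leq\|g\|_{L^r},\qquad
\|Pg\|_{L^r}\leq2\|g\|_{L^r},\qquad
\|f\|_{L^r}\leq\|\pa_zf\|_{L^r}\quad(f\in\HH).
\end{equation}
Comparing Fourier symbols shows that, for $0\leq a\leq b<c$ and $\varepsilon>0$,
\begin{equation}\label{eq:interp}
\|\Lh^bf\|_{L^2}^2\leq\varepsilon\|\Lh^cf\|_{L^2}^2+C_\varepsilon\|\Lh^af\|_{L^2}^2.
\end{equation}
Next, set $\delta_yf(x)\triangleq f(x+y)-f(x)$. By scaling, $\int_\R|e^{i\xi y}-1|^2|y|^{-1-\alpha}\,\dd y$ is a positive multiple of $|\xi|^\alpha$. Parseval's identity therefore gives, for real $f,g\in H^{\alpha/2}(\T)$,
\begin{equation}\label{eq:difference}
\int_\T\Lh^{\frac\alpha2}f\,\Lh^{\frac\alpha2}g\,\dd x
=c_\alpha\int_\R\int_\T\frac{\delta_yf\,\delta_yg}{|y|^{1+\alpha}}\,\dd x\dd y,\qquad c_\alpha>0.
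\end{equation}
Since $\delta_y(fg)=f(\cdot+y)\,\delta_yg+g\,\delta_yf$, the triangle inequality yields
\begin{equation}\label{eq:product}
\|\Lh^{\frac\alpha2}(fg)\|_{L^2_x}\leq\|f\|_{L^\infty_x}\|\Lh^{\frac\alpha2}g\|_{L^2_x}+\|g\|_{L^\infty_x}\|\Lh^{\frac\alpha2}f\|_{L^2_x}.
\end{equation}
After integration in $z$, the same inequality holds with all norms taken over $\Omega$.

\subsection{A priori bounds}
Let $u$ be a classical solution on $[0,T]$. Because $\alpha>1$, we have $\pa_xu\in C([0,T];L^2)$ and $\pa_x\omega\in L^2(0,T;L^2)$. The function $u$ is bounded by \eqref{eq:vertical}. Moreover $w\in L^2(0,T;L^\infty)$, since $3\alpha/2>3/2$ and the Sobolev embedding in $x$ gives
\[
\|w\|_{L^\infty}\leq\int_0^1\|\pa_xu\|_{L^\infty_x}\,\dd z\leq C\|\Lh^{\frac{3\alpha}2}u\|_{L^2}.
\]
The $z$-derivative of \eqref{eq:main}$_1$ is
\begin{equation}\label{eq:vorticity}
\pa_t\omega+u\pa_x\omega+w\pa_z\omega+\nu\Lh^\alpha\omega=0.
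\end{equation}
By the bounds just listed, every term of \eqref{eq:linear} and \eqref{eq:vorticity} lies in $L^2(0,T;L^2)$. In particular $u,\omega\in H^1(\Omega\times(0,T))$, which justifies the energy computations below. For almost every $t$, the field $(u,w)$ is bounded, divergence free, and tangent to the boundary, so
\begin{equation}\label{eq:transport}
\int_\Omega(u\pa_xf+w\pa_zf)\,f\,\dxdz=0,\qquad f\in H^1(\Omega).
\end{equation}

The maximum principle is \cite[Proposition~4.1]{ALT}; compare \cite{CC}. We include its proof for this class of solutions.

\begin{lemma}[Maximum principle]\label{lem:max}
For every $t\in[0,T]$,
\begin{equation}\label{eq:max}
\|u(t)\|_{L^\infty}\leq\|\omega(t)\|_{L^\infty}\leq M.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:vorticity} with $f=(\omega-M)_+$. Since $f\nabla\omega=f\nabla f$, the transport term vanishes by \eqref{eq:transport}. Since $\delta_y\omega\,\delta_yf\geq0$, the dissipative term is nonnegative by \eqref{eq:difference}. Hence $\|f(t)\|_{L^2}\leq\|f(0)\|_{L^2}=0$, that is, $\omega\leq M$. The same argument applies to $-\omega$. The bound on $u$ follows from \eqref{eq:vertical}.
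\end{proof}

\section{The horizontal Lipschitz estimate}\label{sec:Lip}
Let $S(t)\triangleq e^{-\nu t\Lh^\alpha}$ and $\gamma\triangleq1/\alpha<1$. We begin with the standard gradient bound for this semigroup.

\begin{lemma}\label{lem:kernel}
There is $\kappa=\kappa(\alpha)$ such that, for $t>0$ and $1\leq r\leq\infty$,
\begin{equation}\label{eq:kernel}
\|\pa_xS(t)f\|_{L^r}\leq\kappa(\nu t)^{-\gamma}\|f\|_{L^r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the function on $\R$ whose Fourier transform $\int_\R K(y)e^{-i\xi y}\,\dd y$ is $i\xi e^{-|\xi|^\alpha}$. This transform belongs to $H^1(\R)$. Hence $(1+|y|)K\in L^2(\R)$, and $K\in L^1(\R)$ by Cauchy--Schwarz. Comparing Fourier coefficients, we find
\[
\pa_xS(t)f(x,z)=(\nu t)^{-\gamma}\int_\R K(y)\,f\bigl(x-(\nu t)^\gamma y,z\bigr)\,\dd y.
\]
This gives \eqref{eq:kernel} with $\kappa=\|K\|_{L^1(\R)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
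If $M=0$, then $u=0$ by \eqref{eq:max}, so assume $M>0$. By \eqref{eq:vertical} and \eqref{eq:max}, the operator in \eqref{eq:linear} satisfies
\begin{equation}\label{eq:B}
\|B(t)g\|_{L^r}\leq4M\|g\|_{L^r},\qquad r\in\{2,\infty\}.
\end{equation}
Apply Duhamel's formula to \eqref{eq:linear} in $L^2$ and differentiate in $x$. The result is
\begin{equation}\label{eq:Duhamel}
\pa_xu=g_0+V\pa_xu,
\end{equation}
where
\[
g_0(t)\triangleq\pa_xS(t)u_0,\qquad
Vg(t)\triangleq-\int_0^t\pa_xS(t-s)B(s)g(s)\,\dd s.
\]
Put $\beta\triangleq\int_0^1(1-s)^{-\gamma}s^{-\gamma}\,\dd s$, which is finite because $\gamma<1$, and define $\tau>0$ by
\begin{equation}\label{eq:tau}
4\kappa\beta M\nu^{-\gamma}\tau^{1-\gamma}=\frac12,
\qquad\text{that is,}\qquad
(\nu\tau)^{-\gamma}=(8\kappa\beta M/\nu)^{\frac1{\alpha-1}}.
\end{equation}

We first consider $0<t\leq\min\{\tau,T\}$. Let $r\in\{2,\infty\}$, and suppose that $\|g(t)\|_{L^r}\leq Lt^{-\gamma}$ on this interval for some constant $L$. Then \eqref{eq:kernel}, \eqref{eq:B}, and \eqref{eq:tau} give
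\begin{equation}\label{eq:half}
\|Vg(t)\|_{L^r}\leq4\kappa M\nu^{-\gamma}L\int_0^t(t-s)^{-\gamma}s^{-\gamma}\,\dd s
=4\kappa\beta M\nu^{-\gamma}t^{1-\gamma}\,Lt^{-\gamma}
\leq\frac12Lt^{-\gamma}.
\end{equation}
We do not yet know that $\pa_xu(t)$ is bounded, so instead of absorbing the last term of \eqref{eq:Duhamel}, we iterate:
\[
\pa_xu=\sum_{n=0}^{N-1}V^ng_0+V^N\pa_xu.
\]
Since $\pa_xu\in C([0,T];L^2)$, estimate \eqref{eq:half} with $r=2$ shows that $V^N\pa_xu(t)\to0$ in $L^2$ as $N\to\infty$. On the other hand, \eqref{eq:kernel}, \eqref{eq:max}, and \eqref{eq:half} with $r=\infty$ give
\[
\|V^ng_0(t)\|_{L^\infty}\leq2^{-n}\kappa M(\nu t)^{-\gamma}.
\]
The series thus converges in $L^\infty$, its sum is $\pa_xu(t)$, and
\begin{equation}\label{eq:short}
\|\pa_xu(t)\|_{L^\infty}\leq2\kappa M(\nu t)^{-\gamma},\qquad0<t\leq\min\{\tau,T\}.
\end{equation}

The size of the solution entered only through \eqref{eq:max}, which holds at all times. For $\tau<t\leq T$ we may therefore start the same argument at time $t-\tau$, and obtain $\|\pa_xu(t)\|_{L^\infty}\leq2\kappa M(\nu\tau)^{-\gamma}$. Together with \eqref{eq:tau} and \eqref{eq:short}, this is \eqref{eq:Lip}.
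\end{proof}

\section{Energy bounds and stability}\label{sec:apriori}
Let $u$ be a classical solution on $[0,T]$, and fix $t_0\in(0,T)$. By Theorem~\ref{thm:Lip} and \eqref{eq:vertical}, there is a constant $A=A(\alpha,\nu,M,t_0)$, independent of $T$, such that
\begin{equation}\label{eq:A}
\|w(t)\|_{L^\infty}\leq\|\pa_xu(t)\|_{L^\infty}\leq A,\qquad t_0\leq t\leq T.
\end{equation}
Define
\[
E\triangleq\nu\|\Lh^\alpha u\|_{L^2}^2+\nu\|\Lh^{\frac\alpha2}\omega\|_{L^2}^2+\|q\|_{L^2}^2,\qquad
D\triangleq\nu^2\|\Lh^{\frac{3\alpha}2}u\|_{L^2}^2+\nu^2\|\Lh^\alpha\omega\|_{L^2}^2.
\]

\begin{proposition}\label{prop:energy}
There is $C=C(\alpha,\nu,M,t_0)$ such that
\[
E(t)\leq E(t_0)\,e^{C(t-t_0)},\qquad t_0\leq t\leq T.
\]
\end{proposition}

\begin{proof}
We begin with the horizontal derivatives. If $\pa_tf+\nu\Lh^\alpha f=G$, with all three terms in $L^2(t_0,T;L^2)$, then squaring both sides and discarding $\|\pa_tf\|_{L^2}^2$ gives
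\begin{equation}\label{eq:parabolic}
\nu\frac{\dd}{\dd t}\|\Lh^{\frac\alpha2}f\|_{L^2}^2+\nu^2\|\Lh^\alpha f\|_{L^2}^2\leq\|G\|_{L^2}^2.
\end{equation}
We use this twice. For $f=\omega$, equation \eqref{eq:vorticity} and the bounds \eqref{eq:max} and \eqref{eq:A} yield
\begin{equation}\label{eq:G1}
\|G\|_{L^2}=\|u\pa_x\omega+wq\|_{L^2}\leq M\|\Lh\omega\|_{L^2}+A\|q\|_{L^2}.
\end{equation}
For $f=\Lh^{\alpha/2}u$, equation \eqref{eq:linear} gives $G=-P\Lh^{\alpha/2}(u\pa_xu+w\omega)$. By \eqref{eq:product} and then \eqref{eq:vertical},
\begin{equation}\label{eq:G2}
\begin{aligned}
\|G\|_{L^2}&\leq M\bigl(\|\Lh^{\frac\alpha2}\pa_xu\|_{L^2}+\|\Lh^{\frac\alpha2}w\|_{L^2}\bigr)
+A\bigl(\|\Lh^{\frac\alpha2}u\|_{L^2}+\|\Lh^{\frac\alpha2}\omega\|_{L^2}\bigr)\\
&\leq2M\|\Lh^{1+\frac\alpha2}u\|_{L^2}+2A\|\Lh^{\frac\alpha2}\omega\|_{L^2}.
\end{aligned}
\end{equation}
This is square integrable in time, since $1+\alpha/2<3\alpha/2$.

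Next we estimate $q$. As $\pa_zq$ need not be a function, we use difference quotients. Extend $u$ and $\omega$ evenly and $w$ oddly across $z=0$, and then $2$-periodically in $z$. On the torus $\T\times(\R/2\Z)$, the function $\omega$ is still in $H^1$ and solves \eqref{eq:vorticity}. Thanks to \eqref{eq:bc}, the extended field $(u,w)$ is divergence free and satisfies $|\pa_zu|\leq M$ and $|\pa_zw|\leq A$. With $d_hf(z)\triangleq\bigl(f(z+h)-f(z)\bigr)/h$, we have
\[
(\pa_t+u\pa_x+w\pa_z+\nu\Lh^\alpha)\,d_h\omega
=-(d_hu)\,\pa_x\omega(z+h)-(d_hw)\,\pa_z\omega(z+h).
\]
Test this equation with $d_h\omega\in H^1$. The transport term vanishes and the dissipative term is nonnegative. Since $|d_hu|\leq M$, $|d_hw|\leq A$, and $\|d_h\omega\|_{L^2}\leq\|\pa_z\omega\|_{L^2}$, we get
\[
\frac{\dd}{\dd t}\|d_h\omega\|_{L^2}^2\leq2\bigl(M\|\pa_x\omega\|_{L^2}+A\|\pa_z\omega\|_{L^2}\bigr)\|\pa_z\omega\|_{L^2},
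\]
with norms over the torus. Integrate in time and let $h\to0$. The norms of $\pa_x\omega$ and $\pa_z\omega$ over the torus are $\sqrt2$ times those over $\Omega$, so
\begin{equation}\label{eq:q}
\|q(t)\|_{L^2}^2\leq\|q(t_0)\|_{L^2}^2+2\int_{t_0}^t\bigl(M\|\Lh\omega\|_{L^2}+A\|q\|_{L^2}\bigr)\|q\|_{L^2}\,\dd s.
\end{equation}

Now integrate the two instances of \eqref{eq:parabolic}, insert \eqref{eq:G1} and \eqref{eq:G2}, and add \eqref{eq:q}:
\[
E(t)+\int_{t_0}^tD\,\dd s\leq E(t_0)+C\int_{t_0}^t\Bigl(E+\|\Lh^{1+\frac\alpha2}u\|_{L^2}^2+\|\Lh\omega\|_{L^2}^2\Bigr)\,\dd s.
\]
Since $\alpha/2<1<\alpha$, inequality \eqref{eq:interp}, applied to $\Lh^{\alpha/2}u$ and to $\omega$, gives
\[
\|\Lh^{1+\frac\alpha2}u\|_{L^2}^2+\|\Lh\omega\|_{L^2}^2\leq\varepsilon D+C_\varepsilon E.
\]
The integral of $D$ is finite by Definition~\ref{def:classical}, so for small $\varepsilon$ it can be absorbed on the left. We are left with $E(t)\leq E(t_0)+C\int_{t_0}^tE\,\dd s$, and Gr\"onwall's inequality concludes the proof.
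\end{proof}

Uniqueness and continuous dependence come from the next estimate, whose constant involves only one of the two solutions.

\begin{proposition}\label{prop:stability}
Let $u$ be a classical solution on $[0,T]$. There is $C=C(\alpha,\nu,T,u)$ such that every classical solution $\bar u$ on $[0,T]$ satisfies
\begin{equation}\label{eq:stability}
\sup_{0\leq t\leq T}\|\bar u(t)-u(t)\|_{L^2}\leq C\|\bar u(0)-u(0)\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v\triangleq\bar u-u$ and $\bar w\triangleq-\I\pa_x\bar u$. Subtracting the two equations, we obtain
\[
\pa_tv+\nu\Lh^\alpha v=-P\bigl(\bar u\pa_xv+\bar w\pa_zv+v\pa_xu-\omega\,\pa_x\I v\bigr).
\]
Testing with $v=Pv$ and using \eqref{eq:transport} for $(\bar u,\bar w)$ gives
\[
\frac12\frac{\dd}{\dd t}\|v\|_{L^2}^2+\nu\|\Lh^{\frac\alpha2}v\|_{L^2}^2
\leq\|\pa_xu\|_{L^\infty}\|v\|_{L^2}^2+J,\qquad
J\triangleq\int_\Omega(\pa_x\I v)\,\omega v\,\dxdz.
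\]
At fixed $z$, Parseval's identity, \eqref{eq:product}, and the embedding $H^{\alpha/2}(\T)\subset L^\infty(\T)$ show that
\[
\left|\int_\T(\pa_x\I v)\,\omega v\,\dd x\right|
\leq\|\I\Lh^{1-\frac\alpha2}v\|_{L^2_x}\|\Lh^{\frac\alpha2}(\omega v)\|_{L^2_x}
\leq C\|\Lh^{1-\frac\alpha2}v\|_{L^2}\|\omega\|_{H^{\alpha/2}_x}\|v\|_{H^{\alpha/2}_x}.
\]
The quantity $\|\omega\|_{L^2}+\|\Lh^{\alpha/2}\omega\|_{L^2}$ is bounded on $[0,T]$ because $u$ is classical. We apply Cauchy--Schwarz in $z$, and then Young's inequality and \eqref{eq:interp} with $1-\alpha/2<\alpha/2$:
\[
|J|\leq C\|\Lh^{1-\frac\alpha2}v\|_{L^2}\bigl(\|v\|_{L^2}+\|\Lh^{\frac\alpha2}v\|_{L^2}\bigr)
\leq\nu\|\Lh^{\frac\alpha2}v\|_{L^2}^2+C\|v\|_{L^2}^2.
\]
Hence
\[
\frac{\dd}{\dd t}\|v\|_{L^2}^2\leq2\bigl(\|\pa_xu\|_{L^\infty}+C\bigr)\|v\|_{L^2}^2.
\]
The coefficient is integrable on $(0,T)$ by Theorem~\ref{thm:Lip}, so \eqref{eq:stability} follows from Gr\"onwall's inequality.
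\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GWP}]
By Theorem~\ref{thm:local} and Proposition~\ref{prop:stability}, there is a unique classical solution on a maximal interval $[0,T^*)$. Suppose that $T^*<\infty$, and take $t_0=T^*/2$. By Lemma~\ref{lem:max} and Proposition~\ref{prop:energy}, the norms in \eqref{eq:init}, evaluated on $u(t)$, are bounded by a single constant $R$ for $t_0\leq t<T^*$. Choose $t_1\in[t_0,T^*)$ with $T^*-t_1<T_0(\alpha,\nu,R)$. Theorem~\ref{thm:local}, applied to $u(t_1)$, continues the solution beyond $T^*$, which is a contradiction. Hence $T^*=\infty$.

Estimate \eqref{eq:stability} shows that the solution map is continuous into $C([0,T];\HH)$ at every $u_0$ satisfying \eqref{eq:init}. Finally, the data whose norms in \eqref{eq:init} are at most $R$ form a set that is bounded in $H^1(\Omega)$ and, by weak lower semicontinuity of these norms, closed in $L^2$. This set is compact in $L^2$ by Rellich's theorem, so the solution map is uniformly continuous on it.
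\end{proof}

\end{document}
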